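\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\data}{\textnormal{\texttt{data}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Nonlinear Kelvin--Voigt equations]{Global smooth solutions for nonlinear Kelvin--Voigt equations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kelvin--Voigt equation
\[
u_{tt}=\dv S(Du,Du_t)
\]
has a global smooth solution for arbitrarily large smooth data, in every space dimension. The viscosity is nonlinear, with power or Orlicz growth and an arbitrary ellipticity ratio. The elastic stress need not be monotone and may be superlinear.

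For scalar equations, this removes the restriction on the ellipticity ratio under which Friedman and Ne\v cas obtained classical solutions in dimension $n\ge3$. It also gives a multidimensional version of a theorem of Dafermos. Systems with a radial power-law viscosity are covered as well.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the global regularity of solutions to the Cauchy problem
\begin{equation}\label{eq:KV}
\begin{cases}
u_{tt}-\dv S(Du,Du_t)=\dv F&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=u_0,\quad u_t(\cdot,0)=u_1,
\end{cases}
\end{equation}
where $n\ge2$ and $u$ takes values in $\R^k$. The stress $S=S(\eta,\xi)$ is a smooth function of the strain $\eta\in\R^{k\times n}$ and of the strain rate $\xi\in\R^{k\times n}$.

The viscosity is measured by a positive function $a\in C^1((0,\infty))$ such that
\begin{equation}\label{ass:a}
a(1)=1,\qquad -1<i_a\le\frac{s\,a'(s)}{a(s)}\le s_a\quad\text{for }s>0,
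\end{equation}
where $i_a\le0\le s_a<\infty$. The model case is $a(s)=s^{p-2}$. We require that, for some $L\ge1$ and all $\eta,\xi,\zeta$,
\begin{equation}\label{ass:S}
|D_\xi S(\eta,\xi)|\le L\,a(1+|\xi|),\qquad
D_\xi S(\eta,\xi)\zeta\cdot\zeta\ge L^{-1}a(1+|\xi|)\,|\zeta|^2 .
\end{equation}
No further structure is imposed on the viscosity when $k=1$. When $k>1$ we suppose that
\begin{equation}\label{ass:sys}
a(s)=s^{p-2},\qquad S(\eta,\xi)=(1+|\xi|^2)^{\frac{p-2}{2}}\,\xi+B(\eta).
\end{equation}

The dependence on the strain is subject to one of the following two conditions.
\begin{itemize}
\item[(I)] The function $a$ is nondecreasing, and
\[
|D_\eta S(\eta,\xi)|\le L\,a(1+|\xi|).
\]
\item[(II)] We have $a(s)=s^{p-2}$ with $p\ge3/2$, $p\ne2$, and, for some exponent
\begin{equation}\label{ass:q}
1\le q\le\min\Big\{\frac p2+1,\ 2p-2\Big\},
\end{equation}
there hold
\[
\begin{split}
|D_\eta S(\eta,\xi)|&\le L(1+|\eta|+|\xi|)^{(q-2)_+},\\
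|S(\eta,\xi)-S(0,\xi)|&\le L(1+|\eta|+|\xi|)^{q-1}.
\end{split}
\]
\end{itemize}
Neither condition involves the sign or the symmetry of $D_\eta S$. We write $\data=(n,k,i_a,s_a,L)$, and $C_b^\infty$ stands for functions that are bounded together with all their derivatives.

\begin{theorem}\label{thm:main}
Assume \eqref{ass:a}, \eqref{ass:S}, and also \eqref{ass:sys} if $k>1$. Suppose that either {\rm(I)} or {\rm(II)} holds. Let $u_0,u_1\in C_b^\infty(\R^n)$, and let $F\in C_b^\infty(\R^n\times[0,T])$ for every $T>0$.

Then \eqref{eq:KV} has a unique solution that belongs to $C_b^\infty(\R^n\times[0,T])$ for every $T>0$. Moreover, there exists $\alpha=\alpha(\data)\in(0,1)$ such that
\begin{equation}\label{est:main}
\sup_{0\le t\le T}\|Du_t(\cdot,t)\|_{C^\alpha(\R^n)}\le C .
\end{equation}
Here $C$ depends only on $\data$, $q$, $T$, and the $C^\alpha(\R^n)$ norms of $Du_0$, $Du_1$ and $F(\cdot,t)$, $t\le T$.
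\end{theorem}

Any smooth compactly supported body force has the form $\dv F$ with $F$ as above. The same is true of a smooth periodic force, once its spatial mean is removed by adding a function of $t$ to $u$.

For periodic data the theorem also gives the regularity of weak solutions, which are defined in Section \ref{sec:weak}.

\begin{corollary}\label{cor:weak}
Under the assumptions of Theorem \ref{thm:main}, let $u_0,u_1,F$ be periodic in $x$. Then every periodic weak solution of \eqref{eq:KV} coincides with the smooth solution.
\end{corollary}

\subsection{Examples}

Condition (I) with $a\equiv1$ contains the scalar equations
\begin{equation}\label{eq:FN}
u_{tt}-\dv DV(Du_t)-\dv DW(Du)=\dv F,
\end{equation}
where $L^{-1}\mathrm{Id}\le D^2V\le L\,\mathrm{Id}$ and $D^2W$ is bounded. The constant $L$ is arbitrary.

Laws that do not split into a viscous and an elastic part are allowed too. An instance is
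\[
S(\eta,\xi)=\big[(1+|\xi|^2)^{\frac{p-2}2}+\nu(\eta)\big]\,\xi+\eta,\qquad k=1,\quad p\ge3,
\]
where $\nu\ge0$ is bounded and has bounded gradient.

For every $k\ge1$, the theorem applies to
\[
u_{tt}-\dv\Big((1+|Du_t|^2)^{\frac{p-2}2}Du_t\Big)-\dv B(Du)=\dv F
\]
in each of the following cases:
\begin{itemize}
\item $p\ge2$ and $B$ is globally Lipschitz, for example linear;
\item $p\ge6$ and $B=DW$ with $W$ a polynomial of degree four, for example a double well or the Saint Venant--Kirchhoff energy;
\item $3/2\le p<2$ and both $B$ and $DB$ are bounded, for example $B(\eta)=\eta/\sqrt{1+|\eta|^2}$.
\end{itemize}

We do not treat boundary value problems, viscosities depending only on the symmetric part of $Du_t$, or the law $\nu(Du)Du_t$ on its own. We do not know whether \eqref{ass:q} is optimal.

\subsection{Related literature}

In one space dimension, Greenberg, MacCamy and Mizel \cite{GMM} constructed global classical solutions for a linear viscosity. Dafermos \cite{Da} treated the general law $S(\eta,\xi)$ under the conditions
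\[
S_\xi\ge c>0,\qquad |S_\eta|\le C\sqrt{S_\xi}.
\]
See Antman and Seidman \cite{AS} for one-dimensional systems. The inequality in (I) is weaker than the second of these conditions. On the other hand, our assumption \eqref{ass:S} prescribes the size of the viscosity from both sides.

In several dimensions, weak solutions with a nonlinear viscosity are known in considerable generality. We refer to Demoulini \cite{De}, Tvedt \cite{Tv}, and Bul\'\i\v cek, M\'alek and Rajagopal \cite{BMR}. For a linear viscosity and a superlinear elastic stress, large smooth solutions in the plane were obtained by Engler \cite{En} and by Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST}.

The closest earlier work is that of Friedman and Ne\v cas \cite{FN}, who studied the Cauchy problem for equations and systems of the form \eqref{eq:FN}. They proved that the solution is classical if $n=2$, or if $n\ge3$ and the eigenvalues of $D^2V$ lie in a sufficiently short interval. Bul\'\i\v cek, Kaplick\'y and Steinhauer \cite{BKS} later obtained classical solutions for a planar periodic model with symmetric gradients.

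To our knowledge, for $n\ge3$ there was no global regularity result for large data and a nonlinear viscosity without such a restriction on the eigenvalues, even for the scalar equation \eqref{eq:FN}. For systems some structure has to be expected, because the stationary system $\dv DV(Dw)=0$ can have singular solutions when $n=3$; see \cite{MS}.

Our proof uses the gradient theory for parabolic equations of $p$-Laplace type, which goes back to DiBenedetto and Friedman \cite{DF}. For scalar equations we rely on the estimates of Antonini \cite{An}, which allow Orlicz growth and a measurable dependence on time. For systems we use those of B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite{BDGLS}. H\"older and BMO estimates for data in divergence form were proved in \cite{DKS} for the elliptic $p$-Laplace system, and by Schwarzacher \cite{Sch} for the parabolic one with $p\ge2$.

\subsection{Main novelties and strategy of the proof}

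The velocity $w=u_t$ solves the parabolic equation
\[
w_t=\dv\A(x,t,Dw),\qquad \A(x,t,\xi)=S(Du(x,t),\xi)+F(x,t).
\]
The coefficients are only as regular in $x$ as $Du=Du_0+\int_0^tDw\,ds$, and this integral does not smooth in space. Hence a Schauder estimate is useless for \eqref{eq:KV} if it loses part of the H\"older exponent, or if it depends on the coefficients through a power larger than one. The perturbative estimates in \cite{KMp,BDGLS,An} are designed for degenerate equations and do lose part of the exponent.

We prove two estimates that avoid these losses. Set
\[
\Lambda=1+\sup|Dw|,\qquad H=\sup_t\,[Dw(\cdot,t)]_{\alpha}.
\]
Proposition \ref{prop:holder} states that
\begin{equation}\label{intro:1}
H\le CK,
\end{equation}
where $K$ is the $C^\alpha$ seminorm of $\A(\cdot,t,\xi)$ relative to the viscosity. The constant $C$ does not depend on $\Lambda$. As in Simon's scaling method \cite{Si}, we examine two points at which $H$ is almost attained. The time scale of the cylinder around them is adapted to the local size of $Dw$. Under (I), estimate \eqref{intro:1} reduces the problem to Gronwall's lemma.

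Under (II), $K$ contains a power of $\Lambda$. Proposition \ref{prop:log} controls this power: if $w_t=\dv(A(t,Dw)+G)$, then
\begin{equation}\label{intro:2}
\Lambda\,a(\Lambda)\le C\big(1+\|G\|_{L^\infty}\log(e+H+\Lambda)\big).
\end{equation}
This is a nonlinear parabolic counterpart of the logarithmic inequalities of \cite{BG,BKM}. In its proof all cylinders are scaled by the single number $\Lambda$, as in \cite[Section 5]{An}, and we use an exit time argument of the kind introduced by Kuusi and Mingione \cite{KMg}.

It matters that $\|G\|_{L^\infty}$ and the logarithm enter \eqref{intro:2} with the same power. Indeed, \eqref{intro:2} then gives $\Lambda^{p-q}\le C\log(e+H)$, and \eqref{ass:q} is exactly what is needed to reach the inequality $Y'\le CY\log Y$ for a primitive $Y$ of $H$.

\subsection{Outline of the paper}

Section \ref{sec:prel} fixes the notation and recalls known estimates. Section \ref{sec:comp} contains two comparison lemmas, from which \eqref{intro:1} and \eqref{intro:2} are derived in Section \ref{sec:tame}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Corollary \ref{cor:weak} in Section \ref{sec:weak}.

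\section{Preliminary results}\label{sec:prel}

\subsection{Notation}

We set $Q_r=B_r\times(-r^2,0]$ and write $\partial_{\rm par}$ for the parabolic boundary. The symbol $[\,\cdot\,]_\alpha$ denotes the H\"older seminorm in $x$, and $C^{\beta,\beta/2}$ the usual parabolic H\"older space.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\data$ and $\alpha$. The relation $X\approx Y$ means $cY\le X\le CY$. We fix a standard mollifier $\varphi_r$ supported in $B_r$, and convolutions act on $x$ only.

\subsection{Admissible vector fields}

By \eqref{ass:a}, the function $s\,a(s)$ is increasing and
\begin{equation}\label{a:scale}
\tau^{i_a}a(s)\le a(\tau s)\le\tau^{s_a}a(s)\qquad\text{for }\tau\ge1 .
\end{equation}

\begin{definition}
Let $\mu\in(0,1]$. A field $A(t,\xi)$, measurable in $t$ and $C^1$ in $\xi$, is \emph{$(a,\mu)$-admissible} if
\[
|D_\xi A(t,\xi)|\le L\,a(\mu+|\xi|),\qquad
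D_\xi A(t,\xi)\zeta\cdot\zeta\ge L^{-1}a(\mu+|\xi|)|\zeta|^2 .
\]
If $k>1$ we require in addition that $a(s)=s^{p-2}$ and
\[
A(t,\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}{2}}\xi+A_0(t).
\]
\end{definition}

Since $i_a>-1$, we have the standard equivalence
\begin{equation}\label{a:mean}
\int_0^1a\big(\mu+|\xi+\tau(\xi'-\xi)|\big)\,d\tau\approx a(\mu+|\xi|+|\xi'|).
\end{equation}
Consequently, admissible fields satisfy
\begin{equation}\label{A:mono}
\begin{split}
|A(t,\xi)-A(t,\xi')|&\le C\,a(\mu+|\xi|+|\xi'|)\,|\xi-\xi'|,\\
\big(A(t,\xi)-A(t,\xi')\big)\cdot(\xi-\xi')&\ge c\,a(\mu+|\xi|+|\xi'|)\,|\xi-\xi'|^2 .
\end{split}
\end{equation}

We shall use the following change of variables. Let $A$ be $(a,1)$-admissible, let $w_t=\dv(A(t,Dw)+G)$, and take $\lambda\ge1$ and $\rho>0$. Then
\begin{equation}\label{rescale}
W(x,t)=\frac1{\lambda\rho}\,w\Big(x_0+\rho x,\ t_0+\frac{\rho^2t}{a(\lambda)}\Big)
\end{equation}
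solves an equation of the same form. The new field is $A(\cdot,\lambda\xi)/(\lambda a(\lambda))$, and the new datum is $G/(\lambda a(\lambda))$, both evaluated at the transformed points. The new field is $(a_\lambda,1/\lambda)$-admissible, where $a_\lambda(s)=a(\lambda s)/a(\lambda)$ satisfies \eqref{ass:a} with the same $i_a$ and $s_a$.

\subsection{Known estimates}

\begin{theorem}\label{thm:known}
There exists $\beta_0=\beta_0(\data)\in(0,1)$ with the following property. If $A$ is $(a,\mu)$-admissible and $v$ is a weak solution of $v_t=\dv A(t,Dv)$ in $Q_1$ with $\osc_{Q_1}v\le M$, then
\[
\|Dv\|_{C^{\beta_0,\beta_0/2}(Q_{1/2})}\le C(\data,M).
\]
\end{theorem}

For $k=1$ this follows from \cite[Theorems 4.1(ii) and 4.5(i)]{An}, applied with the growth function $a(\mu+s)/a(\mu+1)$. For $k>1$ it is the constant coefficient case of the main theorem of \cite{BDGLS}.

We also need the parabolic Meyers estimate; see \cite{GS}. Let $z_t=\dv(\mathbb A(x,t)Dz+G)$ in $Q_1$, where $\mathbb A$ is measurable, bounded and uniformly elliptic. Then
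\begin{equation}\label{meyers}
\|Dz\|_{L^{2+2\e_0}(Q_{1/2})}\le C\big(\|Dz\|_{L^2(Q_1)}+\|G\|_{L^\infty(Q_1)}\big),
\end{equation}
with $\e_0>0$ and $C$ depending only on the dimensions and the ellipticity constants.

Finally, let $w_t=\dv X$. Testing with $\varphi_r(x-\cdot)$ and with its derivatives gives
\begin{equation}\label{mollify}
r\,|\partial_t(w*\varphi_r)(x,t)|+r^2\,|\partial_t(Dw*\varphi_r)(x,t)|\le C\osc_{B_r(x)}X(\cdot,t).
\end{equation}

\section{Comparison with homogeneous problems}\label{sec:comp}

Throughout this section $A$ is $(a,\mu)$-admissible, and $w$ is a continuous weak solution of
\begin{equation}\label{eq:norm}
w_t=\dv\big(A(t,Dw)+G\big)\quad\text{in }Q_1,\qquad |Dw|\le1,\qquad |G|\le g\le1 .
\end{equation}
The exponents $\beta,\e_0\in(0,1)$ below depend only on $\data$. We decrease them so that the same values serve in both lemmas.

\begin{lemma}\label{lem:deg}
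There exists a function $v$ such that
\[
\|Dv\|_{C^{\beta,\beta/2}(Q_{1/2})}\le C,\qquad \|Dw-Dv\|_{L^2(Q_{1/2})}\le Cg^{\e_0}.
\]
\end{lemma}

\begin{proof}
By \eqref{A:mono} and \eqref{mollify} we have $\osc_{Q_1}w\le C$. Let $v$ solve $v_t=\dv A(t,Dv)$ in $Q_1$ with $v=w$ on $\partial_{\rm par}Q_1$. It exists by the theory of monotone operators; see \cite{EM} for Orlicz growth.

The maximum principle gives $\osc_{Q_1}v\le C$. If $k>1$, it applies to each component, because the components solve a common linear equation with a scalar coefficient. The first estimate now follows from Theorem \ref{thm:known}.

For the second estimate we may assume that $g$ is small. Set
\[
\mathcal D=a(\mu+|Dw|+|Dv|)\,|Dw-Dv|^2 .
\]
Testing the difference of the two equations with $w-v$, we obtain
\[
\iint_{Q_1}\mathcal D\le Cg\iint_{Q_1}|Dw-Dv| .
\]
Where $|Dw-Dv|\ge4$ we have $\mu+|Dw|+|Dv|\approx|Dw-Dv|$. Hence $|Dw-Dv|\le4+C\mathcal D$ everywhere, and so $\iint_{Q_1}\mathcal D\le Cg$.

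In $Q_{1/2}$ both gradients are bounded, and \eqref{a:scale} yields $\mathcal D\ge c|Dw-Dv|^{2+s_a}$ there. This proves the claim for any $\e_0\le1/(2+s_a)$.
\end{proof}

The next lemma is linear in $g$ and in the deviation of $Dw$ from a nondegenerate constant.

\begin{lemma}\label{lem:nondeg}
Let $m\in\R^{k\times n}$ satisfy $|m|\le1$ and $\mu+|m|\ge1/8$, and set $E=\|Dw-m\|_{L^2(Q_1)}$. Then there exists a function $v$ such that
\[
\begin{split}
[Dv]_{C^{\beta,\beta/2}(Q_{1/4})}&\le C(E+g),\\
\|Dw-Dv\|_{L^2(Q_{1/2})}&\le C\big(g+(E+g)^{1+\e_0}\big).
\end{split}
\]
\end{lemma}

\begin{proof}
\textit{Step 1: higher integrability.} The function $z=w-m\cdot x$ solves $z_t=\dv(\mathbb A\,Dz+G)$, where
\[
\mathbb A=\int_0^1D_\xi A(t,m+\tau Dz)\,d\tau .
\]
Since $1/8\le\mu+|m|+|Dw|\le3$, this matrix is bounded and uniformly elliptic by \eqref{a:mean}. Thus \eqref{meyers} gives
\begin{equation}\label{higher}
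\|Dw-m\|_{L^{2+2\e_0}(Q_{1/2})}\le C(E+g).
\end{equation}

\textit{Step 2: a uniformly parabolic field.} We construct a field $\widetilde A(t,\xi)$, Lipschitz and strongly monotone in $\xi$ with constants depending only on $\data$, such that
\begin{equation}\label{tildeA}
|A(t,\xi)-\widetilde A(t,\xi)|\le C|\xi-m|^2\qquad\text{for }|\xi|\le1 .
\end{equation}

If $k>1$, we take the first order Taylor polynomial of $A(t,\cdot)$ at $m$.

If $k=1$, let $\Pi$ be the nearest point projection onto $\overline B_{1/16}(m)$, and set
\[
\widetilde A(t,\xi)=A(t,\Pi\xi)+L_1(\xi-\Pi\xi).
\]
Given $\xi$ and $\xi'$, write $\pi=\Pi\xi-\Pi\xi'$ and $\nu=\xi-\xi'-\pi$. Then $\pi\cdot\nu\ge0$, and so
\[
\big(\widetilde A(t,\xi)-\widetilde A(t,\xi')\big)\cdot(\xi-\xi')\ge c|\pi|^2-C|\pi||\nu|+L_1|\nu|^2 .
\]
Hence $\widetilde A$ is strongly monotone if $L_1=L_1(\data)$ is large. Estimate \eqref{tildeA} holds because $\widetilde A=A$ on $B_{1/16}(m)$.

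\textit{Step 3: comparison.} Let $v$ solve $v_t=\dv\widetilde A(t,Dv)$ in $Q_{1/2}$ with $v=w$ on $\partial_{\rm par}Q_{1/2}$. The energy inequality and \eqref{tildeA} give
\[
\|Dw-Dv\|_{L^2(Q_{1/2})}\le Cg+C\,\big\||Dw-m|^{1+\e_0}\big\|_{L^2(Q_{1/2})} .
\]
By \eqref{higher}, this is the second estimate. In particular $\|Dv-m\|_{L^2(Q_{1/2})}\le C(E+g)$.

The spatial difference quotients of $v-m\cdot x$ solve linear uniformly parabolic equations in divergence form. If $k>1$, the coefficients are constant. The first estimate follows from the De Giorgi--Nash theorem when $k=1$, and from the constant coefficient theory when $k>1$.
\end{proof}

\section{Gradient estimates with linear dependence on the data}\label{sec:tame}

From now on we fix $\alpha=\alpha(\data)\in(0,\beta)$ such that $\alpha s_a\le1$. In this section $w$ and $Dw$ are continuous on $\R^n\times(-\infty,T]$, and we assume that
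\begin{equation}\label{LH}
\Lambda\coloneqq1+\sup|Dw|<\infty,\qquad H\coloneqq\sup_{t\le T}\,[Dw(\cdot,t)]_\alpha<\infty .
\end{equation}

\subsection{The H\"older estimate}

\begin{proposition}\label{prop:holder}
Let $w$ be a weak solution of $w_t=\dv\A(x,t,Dw)$, where $\A(x,\cdot,\cdot)$ is $(a,1)$-admissible for each $x$. Suppose that
\begin{equation}\label{ass:K}
|\A(x,t,\xi)-\A(y,t,\xi)|\le K\,a(\lambda)\,|x-y|^\alpha
\qquad\text{whenever }1+|\xi|\le\lambda\le\Lambda .
\end{equation}
Then $H\le CK$, with $C=C(\data)$.
\end{proposition}

\begin{proof}
We assume that $K<\e H$, and reach a contradiction for a small $\e=\e(\data)$. Choose $x_0\ne y_0$ and $t_0\le T$ such that, with $d=|x_0-y_0|$,
\begin{equation}\label{pair}
|Dw(y_0,t_0)-Dw(x_0,t_0)|\ge\tfrac12Hd^\alpha .
\end{equation}
In particular $Hd^\alpha\le4\Lambda$. For $\theta\in(0,1)$ to be chosen, set
\[
\xi_0=Dw(x_0,t_0),\qquad r=\frac d\theta,\qquad\omega=Hr^\alpha,\qquad\lambda=1+|\xi_0|+4\omega .
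\]
Only constants written $C_\theta$ will depend on $\theta$.

\textit{Step 1: choice of the cylinder.} Since $\lambda\le C_\theta\Lambda$, we deduce from \eqref{ass:K} and \eqref{a:scale} that
\begin{equation}\label{freeze}
|\A(x,t,Dw)-\A(x_0,t,Dw)|\le g_*\,a(\lambda)\,\omega,\qquad g_*\coloneqq C_\theta\,\e,
\end{equation}
whenever $x\in B_r(x_0)$ and $1+|Dw(x,t)|\le\lambda$. We always take $\e$ so small that $g_*\le1$.

Moreover,
\begin{equation}\label{fluxosc}
|\A(x_0,t,\xi)-\A(x_0,t,\xi_0)|\le C\,a(\lambda)\,\omega\qquad\text{if }|\xi-\xi_0|\le4\omega .
\end{equation}
Indeed, if $8\omega\le1+|\xi_0|$, then $1+|\xi|+|\xi_0|\approx\lambda$, and \eqref{A:mono} applies directly. Otherwise $\lambda\le12\omega$, and the left-hand side is at most $C\lambda a(\lambda)$.

Let $\overline m(t)=(Dw*\varphi_r)(x_0,t)$. At any time $t$ for which $|\overline m(t)-\overline m(t_0)|\le\omega$, the definition of $H$ gives $|Dw-\xi_0|\le4\omega$ in $B_r(x_0)$. At such times \eqref{freeze}, \eqref{fluxosc} and \eqref{mollify} imply
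\[
|\overline m'(t)|\le Cr^{-2}a(\lambda)\,\omega .
\]
By continuity, there is $c_0=c_0(\data)\in(0,1)$ such that, with $\rho=c_0r$,
\begin{equation}\label{cyl}
|Dw-\xi_0|\le4\omega\qquad\text{in }B_r(x_0)\times\big[t_0-\rho^2/a(\lambda),\,t_0\big].
\end{equation}

\textit{Step 2: rescaling.} Define $W$ by \eqref{rescale}, and put
\[
\kappa=\frac\omega\lambda,\qquad m=\frac{\xi_0}\lambda,\qquad\mu=\frac1\lambda .
\]
We freeze the coefficients at $x_0$. By \eqref{freeze} and \eqref{cyl}, $W$ satisfies \eqref{eq:norm} with $g=g_*\kappa$, and
\[
|DW-m|\le4\kappa,\qquad[DW(\cdot,t)]_\alpha\le\kappa,\qquad\mu+|m|=1-4\kappa .
\]
By \eqref{freeze} and \eqref{fluxosc}, the spatial oscillation of the flux of $W$ is at most $C\kappa$. Using \eqref{mollify} at a radius $\sigma\le1/2$, we find
\[
|DW(x,t)-DW(x,s)|\le C\kappa\big(\sigma^\alpha+\sigma^{-2}|t-s|\big)\qquad\text{in }Q_{1/2}.
\]
The choice $\sigma=\frac12|t-s|^{1/3}$ shows that the H\"older seminorm of $DW$ in $Q_{1/2}$, of exponent $\alpha/3$ in $(x,t)$, is at most $C\kappa$.

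We combine this with an elementary interpolation inequality. If a function on $Q_{1/4}$ has $C^{\alpha/3}$ seminorm at most $M$ and $L^2$ norm at most $\tau M$, with $\tau\le C$, then its supremum is at most $C\tau^\vartheta M$. Here $\vartheta=\vartheta(n,\alpha)>0$.

Finally, take $\theta<c_0/4$ and set $y=(y_0-x_0)/\rho$, so that $|y|=\theta/c_0<1/4$. Then \eqref{pair} becomes
\begin{equation}\label{lower}
|DW(y,0)-DW(0,0)|\ge\tfrac12\,\kappa\,\theta^\alpha .
\end{equation}

\textit{Step 3: conclusion.} Let $\delta\in(0,1)$ be a further parameter. We distinguish two cases, which do not depend on $\theta$.

\emph{Case 1: $Hd^\alpha\le\delta(1+|\xi_0|)$.} Then $\kappa\le\delta\theta^{-\alpha}$. If $\delta\theta^{-\alpha}\le1/8$, Lemma \ref{lem:nondeg} applies with $E\le C\kappa$. It provides $v$ with
\[
[Dv]_{C^{\beta,\beta/2}(Q_{1/4})}\le C\kappa,\qquad
\|DW-Dv\|_{L^2(Q_{1/4})}\le C\kappa\,(g_*+\kappa^{\e_0}).
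\]
Applying the interpolation inequality to $DW-Dv$, we get
\[
|DW(y,0)-DW(0,0)|\le C\kappa\Big[\theta^\beta+\big(g_*+(\delta\theta^{-\alpha})^{\e_0}\big)^\vartheta\Big].
\]
Since $\alpha<\beta$, we can fix $\theta=\theta_1$ with $C\theta_1^\beta\le\theta_1^\alpha/4$. For $\delta$ and $\e$ small, depending on $\theta_1$, this contradicts \eqref{lower}. The value of $\delta$ is now fixed.

\emph{Case 2: $Hd^\alpha>\delta(1+|\xi_0|)$.} Then $\kappa\ge\delta/5$ for every $\theta$. Lemma \ref{lem:deg} and the interpolation inequality give
\[
|DW(y,0)-DW(0,0)|\le C\big(\theta^\beta+g_*^{\e_0\vartheta}\big).
\]
We fix $\theta=\theta_2$ with $C\theta_2^\beta\le\delta\theta_2^\alpha/20$, and then decrease $\e$. Again \eqref{lower} is violated.
\end{proof}

\subsection{The logarithmic Lipschitz estimate}

\begin{proposition}\label{prop:log}
Let $A$ be $(a,1)$-admissible and let $G$ be bounded. Let $w$ be a weak solution of $w_t=\dv(A(t,Dw)+G)$ that satisfies \eqref{LH} and does not depend on $t$ for $t\le0$. Then
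\[
\Lambda\,a(\Lambda)\le C\big(1+\|G\|_{L^\infty}\log(e+H+\Lambda)\big),
\]
where $C$ depends only on $\data$, $T$ and $\|Dw(\cdot,0)\|_{L^\infty}$.
\end{proposition}

\begin{proof}
We may assume that $\Lambda\ge16\,(1+\|Dw(\cdot,0)\|_{L^\infty})$. Set
\[
g=\frac{\|G\|_{L^\infty}}{\Lambda a(\Lambda)},\qquad\ell=\log(e+H+\Lambda).
\]
It suffices to exclude that $g\,\ell\le\e$, for a small $\e=\e(\data,T)$.

Choose $(x_0,t_0)$ with $|Dw(x_0,t_0)|\ge\Lambda/2$. Then $t_0>0$. Define $W$ by \eqref{rescale} with $\lambda=\Lambda$ and $\rho=1$. We have
\[
|DW|\le1,\qquad[DW(\cdot,t)]_\alpha\le H,\qquad|DW(0,0)|\ge\tfrac12 .
\]
For every $r>0$, the function $W(rx,r^2t)/r$ satisfies \eqref{eq:norm}. Put
\[
m(r)=\fint_{Q_r}DW,\qquad E(r)=\Big(\fint_{Q_r}|DW-m(r)|^2\Big)^{1/2}.
\]

\textit{Step 1: large and small scales.} The function $W$ does not depend on $t$ for $t\le-T'$, where $T'=t_0a(\Lambda)$. At those times $|DW|\le1/16$. By \eqref{mollify} at radius $\sqrt{T'}$, we have $|W(x,t)-W(x,-T')|\le C\sqrt{T'}$. Integrating by parts in $x$, we obtain
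\[
|m(r)|\le\frac1{16}+\frac{C\sqrt{T'}}r .
\]
Hence there is $r_0\ge1$ such that
\begin{equation}\label{top}
|m(r_0)|<\tfrac18,\qquad\log r_0\le C(T)\,\ell .
\end{equation}

By \eqref{A:mono} and \eqref{a:scale}, the rescaled field is H\"older continuous with exponent $1+i_a$ on $\{|\xi|\le1\}$. If $Hr^\alpha\le1$, then \eqref{mollify} gives
\[
|DW-DW(0,0)|\le C\big((Hr^\alpha)^{1+i_a}+g\big)\qquad\text{in }Q_r .
\]
So, for small $\e$ and a suitable $c$,
\begin{equation}\label{bottom}
|m(r)|\ge\tfrac38\qquad\text{for all }r\le r_*\coloneqq\Big(\frac c{1+H}\Big)^{1/\alpha}.
\end{equation}

\textit{Step 2: decay of the excess.} Let $0<\theta\le1/4$. Lemma \ref{lem:deg} yields
\[
E(\theta r)\le C\theta^\beta+C_\theta\,g^{\e_0}\qquad\text{for all }r>0 .
\]
Therefore, given any $\delta>0$, we can take $\e$ so small that
\begin{equation}\label{Esmall}
E(r)+g\le\delta\qquad\text{for all }r>0 .
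\end{equation}

If $|m(r)|\ge1/8$, Lemma \ref{lem:nondeg} gives the better estimate
\[
E(\theta r)\le C\theta^\beta\big(E(r)+g\big)+C_\theta\big(g+(E(r)+g)^{1+\e_0}\big).
\]
We fix $\theta=\theta(\data)$ with $C\theta^\beta\le1/4$, and then require $C_\theta\delta^{\e_0}\le1/4$. In this way
\begin{equation}\label{decay}
E(\theta r)\le\tfrac12E(r)+Cg\qquad\text{whenever }|m(r)|\ge\tfrac18 .
\end{equation}

\textit{Step 3: the exit time.} Let $r_j=\theta^jr_0$, and let $J$ be the first index with $r_J\le r_*$. Then $J\le C(T)\,\ell$. By \eqref{top} and \eqref{bottom}, there is a last index $j_0<J$ such that $|m(r_{j_0})|<1/8$.

Summing \eqref{decay} over $j_0<j<J$ and using \eqref{Esmall}, we find
\[
\sum_{j=j_0}^{J}E(r_j)\le3\delta+CJg .
\]
Since $|m(r_{j+1})-m(r_j)|\le CE(r_j)$, it follows that
\[
|m(r_J)|\le\tfrac18+C\delta+C(T)\,g\,\ell .
\]
For $\delta$ and then $\e$ small enough, this contradicts \eqref{bottom}.
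\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\textit{Step 1: the local solution.} In terms of $w=u_t$, problem \eqref{eq:KV} reads
\begin{equation}\label{nondiv}
\begin{split}
w_t&=D_\xi S(Du,Dw):D^2w+D_\eta S(Du,Dw):D^2u+\dv F,\\
u&=u_0+\int_0^tw\,ds,\qquad w(\cdot,0)=u_1 .
\end{split}
\end{equation}
We use the Schauder theory of the Cauchy problem for linear strongly parabolic systems \cite[Chapters IV and VII]{LSU}. Insert a given function $z$ in place of $w$ everywhere except in $w_t$ and $D^2w$, and solve the resulting linear problem. On a short time interval, this defines a contraction on a ball of $C^{2+\alpha,1+\alpha/2}$, restricted to the functions with initial value $u_1$. Indeed, the $C^{\alpha,\alpha/2}$ norms of the differences of $Dz$ and of $\int_0^tD^2z\,ds$ gain a positive power of the length of the interval.

Thus there is a unique solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|u(\cdot,t)\|_{C^{2+\alpha}}+\|w(\cdot,t)\|_{C^{2+\alpha}}$ is unbounded as $t\uparrow T^*$.

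Fix a finite $T\le T^*$. From now on, constants may depend on all the quantities listed after \eqref{est:main}.

We extend $w$ by $w=u_1$ for $t<0$. Then $w_t=\dv\A(x,t,Dw)$ on $\R^n\times(-\infty,T)$, where
\[
\A(x,t,\xi)=
\begin{cases}
S(Du(x,t),\xi)+F(x,t)&\text{if }t>0,\\
S(0,\xi)-S(0,Du_1(x))&\text{if }t<0 .
\end{cases}
\]
This field is $(a,1)$-admissible for each $x$. For $0\le t<T$, let $\Lambda(t)$ and $H(t)$ be the quantities in \eqref{LH} on $\R^n\times(-\infty,t]$. They are finite and nondecreasing in $t$. Set
\[
Y(t)=e+[Du_0]_\alpha+\int_0^tH(s)\,ds .
\]
For $0\le s\le t$ we have
\begin{equation}\label{strain}
[Du(\cdot,s)]_\alpha\le Y(t),\qquad\|Du(\cdot,s)\|_{L^\infty}\le C\Lambda(t).
\end{equation}

\textit{Step 2: the a priori bound under {\rm(I)}.} If $1+|\xi|\le\lambda$, then $1\le a(1+|\xi|)\le a(\lambda)$. By (I) and \eqref{strain}, condition \eqref{ass:K} therefore holds up to time $t$ with $K=CY(t)$. Proposition \ref{prop:holder} gives
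\[
Y'=H\le CY .
\]
Hence $Y$ and $H$ are bounded on $[0,T)$.

It remains to bound $\Lambda$. By (I), \eqref{A:mono} and \eqref{strain}, the oscillation of the flux over $\R^n$ is at most $C\Lambda a(\Lambda)$. Using \eqref{mollify}, we obtain for every $R>0$
\[
\Lambda\le C+CR^{-2}\Lambda\,a(\Lambda)+HR^\alpha .
\]
We take $R^2=2Ca(\Lambda)$. Since $\alpha s_a\le1$, this gives $\Lambda\le C(1+H\Lambda^{1/2})$, and $\Lambda$ is bounded as well.

\textit{Step 3: the a priori bound under {\rm(II)}.} Condition \eqref{ass:q} and $p\ne2$ imply
\begin{equation}\label{exponents}
q<p,\qquad(q-2)_++(2-p)_+\le p-q .
\end{equation}
We apply Proposition \ref{prop:log} with
\[
A(\xi)=S(0,\xi)-S(0,0),\qquad G=\A(x,t,Dw)-A(Dw).
\]
By (II) and \eqref{strain}, $|G|\le C\Lambda^{q-1}$. Hence
\[
\Lambda^{p-1}\le C\Lambda^{q-1}\log(e+H+\Lambda).
\]
Since $q<p$, it follows that
\begin{equation}\label{Lambdalog}
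\Lambda^{p-q}\le C\log(e+H).
\end{equation}

For $1\le\lambda\le\Lambda$ we have $a(\lambda)\ge\Lambda^{-(2-p)_+}$. By (II) and \eqref{strain}, condition \eqref{ass:K} then holds with
\[
K=C\,\Lambda^{(q-2)_++(2-p)_+}\,Y .
\]
Proposition \ref{prop:holder}, \eqref{exponents} and \eqref{Lambdalog} yield $H\le CY\log(e+H)$. This first gives $H\le CY^2$, and then
\[
Y'=H\le CY\log Y .
\]
Therefore $Y$, $H$ and $\Lambda$ are bounded on $[0,T)$.

\textit{Step 4: continuation.} In both cases we have shown that $Du$ and $Dw$ are bounded in $C^\alpha(\R^n)$, uniformly for $t<T$. The same is then true of the flux. By \eqref{mollify}, $w$ is bounded and
\[
|Dw(x,t)-Dw(x,s)|\le C\big(\sigma^\alpha+\sigma^{\alpha-2}|t-s|\big)\qquad\text{for all }\sigma>0 .
\]
Thus the coefficients in \eqref{nondiv} are bounded in $C^{\alpha,\alpha/2}(\R^n\times[0,T))$. In the rest of this step, constants may also depend on $S$ and on higher norms of the data.

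Let $Z(t)$ be the norm of $w$ in $C^{2+\alpha,1+\alpha/2}(\R^n\times[0,t])$. Since $D^2u=D^2u_0+\int_0^tD^2w\,ds$, H\"older's inequality gives
\[
\|D^2u\|_{C^{\alpha,\alpha/2}(\R^n\times[0,t])}\le C+C\Big(\int_0^tZ(s)^2\,ds\Big)^{1/2}.
\]
The linear Schauder estimate for \eqref{nondiv} now implies
\[
Z(t)^2\le C+C\int_0^tZ(s)^2\,ds .
\]
By Gronwall's lemma, $Z$ is bounded on $[0,T)$.

If $T^*$ were finite, the choice $T=T^*$ would contradict Step 1. Hence $T^*=\infty$, and Steps 2 and 3 prove \eqref{est:main}.

Finally, the spatial difference quotients of \eqref{nondiv} are linear equations with the same structure. The argument just given bounds them, and by induction all spatial derivatives of $w$ are bounded on $[0,T]$. The time derivatives are then obtained from the equation. \qed

\section{Weak solutions}\label{sec:weak}

Let $\T^n$ be the period torus, and set
\[
\Phi(s)=\int_0^sa(1+\tau)\,\tau\,d\tau .
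\]
This is a convex function, and both $\Phi$ and its conjugate are doubling. A \emph{periodic weak solution} on $[0,T]$ is a function $u=u_0+\int_0^tw\,ds$ such that
\[
w\in C([0,T];L^2(\T^n)),\qquad w(\cdot,0)=u_1,\qquad\int_0^T\!\!\int_{\T^n}\Phi(|Dw|)<\infty,
\]
and \eqref{eq:KV} holds in the sense of distributions.

Under (I) or (II) we have
\[
|S(\eta,\xi)|\le C\big(1+\Phi'(|\eta|)+\Phi'(|\xi|)\big).
\]
So the flux belongs to the dual Orlicz space, and the usual energy identity holds.

\begin{proof}[Proof of Corollary \ref{cor:weak}]
Let $\bar u$ be the smooth solution, which is periodic by uniqueness, and let $\bar w=\bar u_t$. Set $\zeta=Du-D\bar u$, so that $\zeta_t=Dw-D\bar w$. Constants may depend on $\bar u$ and $T$.

Since $D\bar w$ is bounded, \eqref{A:mono} gives
\[
\big(S(Du,Dw)-S(Du,D\bar w)\big)\cdot\zeta_t\ge c\,\Phi(|\zeta_t|).
\]
We also have
\[
|S(Du,D\bar w)-S(D\bar u,D\bar w)|\le C\,\Phi'(|\zeta|).
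\]
For $|\zeta|\le1$ this holds because $S$ is smooth. For $|\zeta|\ge1$ it follows from $a\ge1$ on $[1,\infty)$ in case (I), and from $q\le p$ in case (II).

We test the difference of the equations with $w-\bar w$ and apply Young's inequality. The result is
\[
\int_0^\tau\!\!\int_{\T^n}\Phi(|\zeta_t|)\le C\int_0^\tau\!\!\int_{\T^n}\Phi(|\zeta|).
\]
For $t\le1$, convexity and $\zeta(\cdot,0)=0$ give $\Phi(|\zeta(t)|)\le\int_0^t\Phi(|\zeta_t|)\,ds$. If $\tau\le1$, the right-hand side above is thus at most $C\tau$ times the left-hand side.

Hence $\zeta=0$ on $[0,\tau]$ when $C\tau<1$, and the equation then gives $w=\bar w$ on this interval. Finitely many repetitions cover $[0,T]$.
\end{proof}

\end{document}
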